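\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\RP{\mathbb{RP}}
\def\smin{\setminus}
\def\Om{\Omega}
\def\fix{\mathrm{Fix}}
\newcommand{\cmod}[1]{\overline{M}_{#1}(\C)}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Homotopy groups of the moduli spaces of pointed real curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_{k,\ell}$ be the moduli space of stable real curves of genus zero with
$k$ real marked points and $\ell$ conjugate pairs of marked points. We determine
all higher homotopy groups of $M_{k,\ell}$, for all $k$ and $\ell$. Either
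$M_{k,\ell}$ is aspherical, or it is the real projective plane, or its universal
cover has the same loop space as an infinite wedge of $2$-spheres. The proof
identifies the homotopy fiber of the morphism forgetting a conjugate pair. We also
obtain structural results on the fundamental group of $M_{k,\ell}$.
\end{abstract}

\section{Introduction}

\subsection*{Real forms of the moduli space}
Let $S$ be a finite set with $|S|\ge3$, and let $\cmod S$ be the moduli space of
$S$-pointed stable curves of genus zero. An involution $\sigma$ of $S$ defines a
real structure on $\cmod S$: one conjugates the curve and permutes the labels by
$\sigma$. Its real part $\overline M^\sigma_S(\R)$ is a closed manifold of
dimension $|S|-3$. We denote it by $M_S$, or by $M_{k,\ell}$ if $\sigma$ has $k$
fixed points and $\ell$ orbits of length two. These manifolds play the role in
real Gromov--Witten theory that $\cmod S$ plays in the complex theory.

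The manifold $M_{k,0}$ is aspherical \cite{djs1}, and its fundamental group is the
pure cactus group \cite{djs2,de,hk}. For arbitrary $\sigma$, Ceyhan \cite{c2}
introduced a graph complex for the homology of $M_S$ and a presentation of its
fundamental group. He also remarked that conjugate points create higher homotopy
groups, and gave $\ell=3$ as an example.

\subsection*{Homotopy groups of $M_{k,\ell}$}
In this paper we compute these groups. Write $A^{(\infty)}$ for the direct sum of
countably many copies of $A$.

\smallskip\noindent
{\bf Main Theorem.} {\it Let $k+2\ell\ge3$.
\begin{itemize}
\item[(a)] If $\ell\le1$ or $(k,\ell)=(0,2)$, then $M_{k,\ell}$ is aspherical.
\item[(b)] $M_{1,2}$ is the real projective plane.
\item[(c)] In all other cases, the loop space of the universal cover of
$M_{k,\ell}$ is homotopy equivalent to $\Om(S^2\vee S^2\vee\cdots)$, and
\[
\pi_i(M_{k,\ell})\ \cong\ \bigoplus_{d=2}^{i}\pi_i(S^d)^{(\infty)}
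\qquad\text{for all } i\ge2 .
\]
\end{itemize}}

Part (b) and the case $\ell=0$ of (a) are known. Part (a) shows that a single
conjugate pair does not destroy asphericity. Part (c) is integral: no prime is
inverted. In particular the integral homology of $\Om M_{k,\ell}$ is always free,
although the homology of $M_{k,\ell}$ itself usually has $2$-torsion.

The geometric input is an analogue of the Fadell--Neuwirth fibration \cite{fn}.
The morphism $M_{k,\ell+1}\to M_{k,\ell}$ forgetting a pair is not a fibration,
since its fibers degenerate over the boundary. For $k\le1$ we show that its
homotopy fiber is
\[
N\ \vee\ \bigvee_T\ (F_T)_+\wedge\Lambda_T .
\]
Here $N$ is the general fiber, $T$ runs over the possible nodes, $F_T$ is the
homotopy fiber of the inclusion of the corresponding boundary stratum, and
$\Lambda_T$ is $\RP^2$, $S^2\vee S^1$ or $S^2$ according to the type of the node.
For $k\ge2$ the same formula holds on the open part where all real marked points
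lie on one component, and we recover $M_{k,\ell}$ from this part by gluing along
walls.

The main difficulty is to control the spaces $F_T$. Every boundary divisor of
$\cmod S$ is a retract of it, but this fails for real strata: a line in
$M_{1,2}=\RP^2$ is such a stratum. We replace the missing retractions by foldings
of the universal cover, which come from exchanging the two labels of a pair. When
there is no real marked point, we need in addition that the inclusion of the
stratum $M_{1,\ell-1}$ in $M_{0,\ell}$ has a left inverse after looping. We prove
this in the same induction.

\subsection*{Homology versus homotopy}
Most earlier work concerns homology. The cohomology of $M_{k,0}$ is computed in
\cite{ehkr,ra}, and the rational cohomology ring of $M_{0,\ell}$ in \cite{cgz};
see \cite{zi} for a survey. On the homotopy side, Khoroshkin and Willwacher
\cite{kw} proved that $M_{k,0}$ is a rational $K(\pi,1)$, and Dotsenko \cite{do}
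computed the rational homotopy Lie algebra of $\cmod S$. These methods do not
directly apply to the manifolds in (c), which are neither aspherical nor simply
connected. We know of no earlier computation of their higher homotopy groups in
general.

Several of our tools come from elsewhere. The factorization of the forgetful
morphism in Section \ref{s_fiber} is a variant of the construction of Chen and
Zinger \cite{cz}, which is the real version of Keel's \cite{ke}. Folding along
reflection walls and building a universal cover chamber by chamber go back to
Davis \cite{da}. The strategy of proving a loop space decomposition inside a class
of spaces closed under retracts is taken from toric topology \cite{pt,st}. Loop
spaces of blow-ups are studied by other methods in \cite{ht}.

The Main Theorem describes $\pi_i$ as an abstract group. We do not determine the
action of $\pi_1$ on it.

\subsection*{Plan of this paper}
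Section \ref{s_moduli} describes the boundary strata of $M_S$ and the fibers of
the forgetful morphism. Section \ref{s_good} collects the homotopy theory that we
need. In Section \ref{s_fiber} we compute the homotopy fiber of the forgetful
morphism. Section \ref{s_open} treats the loop space of the open part, first with
and then without real marked points. The Main Theorem is proved in Section
\ref{s_main}. Section \ref{s_pi1} is devoted to the fundamental group.

\subsection*{Notation/Convention}
We write $\bar s=\sigma(s)$, $\overline T=\sigma(T)$ and $T^c=S\smin T$. The labels
in $\fix(\sigma)$ are called {\it real}. Homology has integer coefficients. All
spaces have the homotopy type of countable CW complexes, and $\wt X$ is the
universal cover of $X$. For a pointed space $\Lambda$ we put
$Y_+\wedge\Lambda=(Y\times\Lambda)/(Y\times *)$.

For a subspace $Y$ of a connected space $X$, let $F(Y,X)$ be the space of paths
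in $X$ that start in $Y$ and end at the base point. This is the homotopy fiber of
the inclusion. Its homotopy type does not depend on the base point, which we move
whenever convenient.

\section{Pointed real curves and their moduli}
\label{s_moduli}

This section fixes the geometry. The background can be found in
\cite{c1,c2,ke,kn}.

\subsection{Boundary strata}

\begin{thm}[Knudsen, Keel \cite{kn,ke}]
The variety $\cmod S$ is smooth and projective, and the forgetful morphism
$\cmod{S\cup\{z\}}\to\cmod S$ is its universal curve. For $T\subset S$ with
$2\le|T|\le|S|-2$, the curves having a node that separates $T$ from $T^c$ form a
smooth divisor $\cmod{T^c\cup\bullet}\times\cmod{T\cup\bullet}$. These divisors
cross normally. Two of them meet if and only if a side of one is contained in a
side of the other.
\end{thm}

Let $D_T=D_{T^c}$ be the intersection of this divisor with $M_S$. A curve in $D_T$
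also has a node that splits off $\overline T$. Hence a nonempty $D_T$ is of one of
three types.
\begin{itemize}
\item {\it Type R}: $\overline T=T$. The node is real and has real branches, and
$D_T=M_{T^c\cup\bullet}\times M_{T\cup\bullet}$, where $\bullet$ is a real label.
\item {\it Type S}: $\overline T=T^c$. The node is solitary, $k=0$, and
$D_T=\cmod{T\cup\bullet}$.
\item {\it Type C}: one side, say $T$, satisfies $\overline T\subsetneq T^c$. The
node is not real, and $D_T=\cmod{T\cup\bullet}\times M_{S''}$ with
$S''=(T^c\smin\overline T)\cup\{\bullet,\bar\bullet\}$.
\end{itemize}
The strata of types R and S are hypersurfaces, called {\it walls}. A wall is {\it
dividing} if both $T$ and $T^c$ contain a real label. Such a wall is of type R.

\begin{defn}
The {\it open part} $M_S^\circ$ is the complement of the dividing walls.
\end{defn}

Thus $M_S^\circ$ consists of the curves whose real marked points all lie on one
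component, and $M^\circ_S=M_S$ for $k\le1$. Forgetting conjugate pairs maps open
parts to open parts.

\begin{lem}\label{l_retract}
If $D_T$ is a dividing wall, or is of type S or C, then it is a retract of $M_S$.
For types S and C the retraction maps $M_S^\circ$ to itself.
\end{lem}

\begin{proof}
Choose $s\in T$ and $s'\in T^c$, both real in the case of a dividing wall. For a
dividing wall, use the forgetful morphisms that keep $T^c\cup\{s\}$ and
$T\cup\{s'\}$. For type S, keep $T\cup\{s'\}$. For type C, keep $T\cup\{s'\}$ and
$(T^c\smin\overline T)\cup\{s,\bar s\}$. On $D_T$ these morphisms are the
projections to the factors.
\end{proof}

The remaining walls are handled by reflections. A {\it reflection} of a manifold
in a closed hypersurface $Y$ is a smooth involution that fixes $Y$ pointwise and
acts by $-1$ on its normal bundle.

\begin{lem}\label{l_slice}
Let $D_T$ be of type R, and assume that $T$ contains no real label. Choose
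$w\in T$ and put $S'=T^c\cup\{w,\bar w\}$.

(a) There is an embedding $M_{S'}\subset M_S$ for which the forgetful morphism is
a retraction and $M_{S'}\cap M_S^\circ=M_{S'}^\circ$. It identifies the wall
$D_{\{w,\bar w\}}$ of $M_{S'}$ with a slice $M_{T^c\cup\bullet}\times\{m\}$ of
$D_T$.

(b) Exchanging the labels $w$ and $\bar w$ is a reflection of $M_{S'}$ in
$D_{\{w,\bar w\}}$. It preserves $M^\circ_{S'}$.
\end{lem}

\begin{proof}
(a) If $|T|=2$, take the identity. Otherwise write $T=T_+\sqcup\overline{T_+}$
with $w\in T_+$ and fix a curve in $\cmod{T_+\cup\bullet}$. Attach it at the point
$w$, and attach its conjugate at $\bar w$.

(b) The transposition is a nontrivial involution of $\cmod{S'}$ that commutes with
the real structure. It fixes the divisor of $\{w,\bar w\}$ pointwise, so it acts
by $-1$ on the normal line bundle.
\end{proof}

\subsection{Forgetting a conjugate pair}
Let $S^+=S\cup\{z,\bar z\}$, and let $p:M_{S^+}\to M_S$ forget $z$ and $\bar z$.
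For $b\in M_S$, let $C_b$ be the corresponding complex curve. Forgetting only
$\bar z$ gives a map $\varphi:p^{-1}(b)\to C_b$, the position of $z$.

\begin{lem}\label{l_fiber}
The fiber $\varphi^{-1}(x)$ is a circle if $x$ is a special point fixed by the
real structure of $C_b$, and a single point otherwise. Let $C$ be a component
through such a special point $x$.

(a) If $x$ is a real marked point or a node of type R, the circle is attached to
$C\smin\{x\}$ as the exceptional circle of the real blow-up of $C$ at $x$.

(b) If $x$ is a solitary node, the circle is a copy of $M_{0,2}$, and the closure
of $C\smin\{x\}$ meets it in one point.
\end{lem}

\begin{proof}
Let $C_{b,x}$ be the stable curve obtained by placing $z$ at $x$. The point
$\bar z$ must lie in the fiber of the contraction $C_{b,x}\to C_b$ over $\bar x$.
This fiber is a single point unless $x=\bar x$ is special, and a single point is
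automatically real. In the exceptional case the fiber is a copy of
$\overline M_{0,4}$, whose real part is the circle $M_{2,1}$ or $M_{0,2}$.

For (a), let $v$ be a real coordinate on $C$ vanishing at $x$. Choose labels $a$
and $c$ whose projections to $C$ are $x$ and a point different from $x$. The
cross-ratio of $z,\bar z,a,c$ is a coordinate on the circle. For $z\in C$ it equals
\[
\frac{v(z)}{\overline{v(z)}}\cdot\frac{\overline{v(z)}-v(c)}{v(z)-v(c)},
\]
whose limit records the real line along which $z$ tends to $x$. In (b), $z$ and
$\bar z$ lie on different sides of $x$, so this cross-ratio is constant.
\end{proof}

In particular $p$ is onto and has connected fibers. The same holds for
$M_{k+1,0}\to M_{k,0}$, whose fibers are trees of circles. Since $M_S$ is a point
for $|S|=3$ and a circle for $|S|=4$, every $M_S$ is connected.

\section{Good spaces and path spaces}
\label{s_good}

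This section introduces the property that is carried through our inductions.

\subsection{Good spaces and split maps}

\begin{defn}
A space is {\it good} if the suspension of each of its path components is homotopy
equivalent to a wedge of spheres. A map is {\it split} if it induces a split
injection in homology.
\end{defn}

By Whitehead's theorem, a simply connected space is a wedge of spheres if and only
if its homology is free and its Hurewicz map is onto in positive degrees. We also
use the classical equivalences \cite{ga,wh}
\begin{gather}
\Sigma(X\times Y)\simeq\Sigma X\vee\Sigma Y\vee\Sigma(X\wedge Y),\qquad
\Sigma\Om\Sigma X\simeq\bigvee_{n\ge1}\Sigma X^{\wedge n},\label{e_james}\\
\Om(X\vee Y)\simeq\Om X\times\Om Y\times\Om\Sigma(\Om X\wedge\Om Y),
\label{e_ganea}
\end{gather}
valid for connected $X$ and $Y$.

\begin{lem}\label{l_good}
(a) Homotopy retracts and finite products of good spaces are good. The loop space
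of a simply connected wedge of spheres is good.

(b) The telescope of a sequence of split maps between connected good spaces is
good.

(c) A split map between simply connected wedges of spheres has a left homotopy
inverse.
\end{lem}

\begin{proof}
Part (a) follows from the criterion above and (\ref{e_james}). In (b), the
homology of the telescope is the direct sum of the homology of the first space and
the successive cokernels. It is therefore free, and each class becomes spherical
after suspension. For (c), let $f:V\to V'$ be the map. Represent a basis of a
complement of $f_*\wt H_*(V)$ by a map from a wedge of spheres $V''$. Then
$V\vee V''\to V'$ is an equivalence, and we collapse $V''$.
\end{proof}

Note also that a retract of a split map is split. By the K\"unneth formula, a
product of split maps between good spaces is split.

\begin{lem}\label{l_null}
Let $W\subset X$ be connected spaces with good loop spaces. If $\Om W\to\Om X$ is
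split, then the starting point map $F(W,X)\to W$ is null-homotopic.
\end{lem}

\begin{proof}
The hypothesis on $H_0$ says that $\pi_1W\to\pi_1X$ is injective, so
$\wt W\subset\wt X$. By Lemma \ref{l_good}(c), the map
$\Sigma\Om\wt W\to\Sigma\Om\wt X$ has a left homotopy inverse. Compose it with the
evaluation $\Sigma\Om\wt W\to\wt W$ and take the adjoint. This gives a left
homotopy inverse of the first map in the fibration sequence
\[
\Om\wt W\to\Om\wt X\to F(\wt W,\wt X)\to\wt W .
\]
Hence $\Om\wt X\simeq\Om\wt W\times F(\wt W,\wt X)$, the second map has a homotopy
section, and the third map is null-homotopic. The space $F(\wt W,\wt X)$ is one
component of $F(W,X)$. Concatenation with loops identifies it, over $W$, with each
of the other components.
\end{proof}

\subsection{Retractions, slices and reflections}
Each of the next three lemmas has a relative version involving a subspace $W$. The
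relative versions are needed only when $\fix(\sigma)=\emptyset$.

\begin{lem}\label{l_A}
Let $Y\subset X'\subset X$, and let $r:X\to X'$ be a retraction. Then $F(Y,X)$ is a
homotopy retract of $F(Y,X')\times\Om X$. In particular $F(X',X)$ is a homotopy
retract of $\Om X$.

If $W\subset X$ is connected and $r(W)\subset W$, this is compatible with the same
statement for $Y\cap W\subset X'\cap W\subset W$.
\end{lem}

\begin{proof}
Take the base point in $X'$, or in $X'\cap W$ for the relative version. The two
maps are $\gamma\mapsto(r\gamma,(r\gamma)^{-1}\cdot\gamma)$ and
$(\delta,\omega)\mapsto\delta\cdot\omega$.
\end{proof}

\begin{lem}\label{l_B}
Let $Y\times Z\subset X$, with $Z$ connected, and let $m\in Z$. If the projection
$F(Y\times Z,X)\to Z$ is null-homotopic, then $F(Y\times Z,X)$ is a homotopy
retract of $F(Y\times\{m\},X)$.

If $W\subset X$ is connected and $W\cap(Y\times Z)=Y'\times Z$, this is compatible
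with the same statement for $Y'\times Z\subset W$.
\end{lem}

\begin{proof}
To a path $\gamma$ starting at $(y,\zeta)$, the null-homotopy assigns a path
$h_\gamma$ from $m$ to $\zeta$ in $Z$. The map
$\gamma\mapsto(y,h_\gamma)\cdot\gamma$ takes values in $F(Y\times\{m\},X)$. It is
homotopic to the identity by shortening $h_\gamma$. The map and the homotopy send
paths in $W$ to paths in $W$.
\end{proof}

\begin{lem}\label{l_C}
Let $\tau$ be a reflection of a connected manifold $X$ in a hypersurface $Y$. If
$\Om X$ is good, then $F(Y,X)$ is good.

Let $W\subset X$ be a connected $\tau$-invariant submanifold transverse to $Y$. If
$\Om W\to\Om X$ is split, then $F(Y\cap W,W)\to F(Y,X)$ is split.
\end{lem}

\begin{proof}
The space $F(Y,X)$ is the disjoint union of the spaces $F(\hat Y,\wt X)$, where
$\hat Y$ runs over the components of the preimage of $Y$ in $\wt X$. Since $\wt X$
is simply connected, $\hat Y$ divides it into two closed half-spaces $H^+$ and
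$H^-$. The lift $\hat\tau$ of $\tau$ that fixes a point of $\hat Y$ is an
involution. It fixes $\hat Y$ and exchanges $H^+$ and $H^-$. Folding by $\hat\tau$
retracts $\wt X$ onto either half-space. By Lemma \ref{l_A}, both spaces
$F(H^\pm,\wt X)$ are homotopy retracts of $\Om\wt X$, so they are connected and
good.

The contractible space $F(\wt X,\wt X)$ is the homotopy pushout of these two spaces
along $F(\hat Y,\wt X)$. Hence $F(\hat Y,\wt X)$ is connected, and
\begin{equation}\label{e_mv}
\Sigma F(\hat Y,\wt X)\simeq\Sigma F(H^+,\wt X)\vee\Sigma F(H^-,\wt X).
\end{equation}
This proves the first statement.

For the second, we have $\wt W\subset\wt X$. Let $Y_0$ be a component of
$\hat Y\cap\wt W$. The involution $\hat\tau$ preserves $\wt W$ and exchanges the two
components of $\wt W\smin Y_0$. It therefore has no other fixed points in $\wt W$,
and $\hat Y\cap\wt W=Y_0$. It follows that our map is injective on components. The
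half-spaces of $Y_0$ are $H^\pm\cap\wt W$, and both foldings preserve $\wt W$. By
Lemma \ref{l_A}, the maps $F(H^\pm\cap\wt W,\wt W)\to F(H^\pm,\wt X)$ are retracts of
$\Om\wt W\to\Om\wt X$, so they are split. The naturality of (\ref{e_mv}) finishes
the proof.
\end{proof}

\section{Homotopy fiber of the forgetful morphism}
\label{s_fiber}

In this section we compute the homotopy fiber of $p$ on open parts.

\subsection{The wedge decomposition}
Let $B$ be a component of $M_S^\circ$, let $E$ be its preimage in
$M^\circ_{S^+}$, and let $F$ be the homotopy fiber of $p:E\to B$. For $k\le1$ we
have $B=M_S$ and $E=M_{S^+}$. For $k\ge2$, the space $E$ is obtained from
$p^{-1}(B)$ by deleting the circles over the real marked points.

Choose a label $\rho\in S$, the {\it root}, and take it real if $k\ge1$. A {\it
cluster} is a set $T$ such that $\rho\notin T$ and $B_T:=D_T\cap B$ is nonempty. A
cluster contains no real label, because $B$ meets no dividing wall. Put
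$F_T=F(B_T,B)$ and
\[
\Lambda_T=\begin{cases}\RP^2&\text{for type R},\\ S^2\vee S^1&\text{for type S},\\
S^2&\text{for type C},\end{cases}
\qquad
N=\begin{cases}S^2&\text{if }k=0,\\ \RP^2&\text{if }k=1,\\
S^2\smin\{k\text{ points}\}&\text{if }k\ge2.\end{cases}
\]

\begin{thm}\label{t_fiber}
There is a homotopy equivalence
\[
F\ \simeq\ N\vee\bigvee_{T}(F_T)_+\wedge\Lambda_T ,
\]
where $T$ runs over the clusters.
\end{thm}

\begin{proof}
We pass from an $N$-bundle to $E$ by one modification for each cluster, and show
that each modification adds one wedge summand.

\subsubsection*{Step 1. Intermediate spaces.}
For $b\in B_T$, let $C_{b,T}\subset C_b$ be the closed subcurve on the side $T$ of
the node, and put $E_{b,T}=\varphi^{-1}(C_{b,T})$. For fixed $b$ these compact sets
are nested or disjoint. Number the clusters $T_1,\dots,T_n$ so that every cluster
comes before its proper subsets. Let $X_j$ be obtained from $E$ by collapsing each
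set $E_{b,T_i}$ with $i>j$ and $b\in B_{T_i}$ to a point. We get proper maps over
$B$
\[
E=X_n\to X_{n-1}\to\cdots\to X_0 .
\]
The quotient of a semialgebraic set by a proper semialgebraic equivalence relation
is semialgebraic \cite{br}. Hence the $X_j$ are locally compact polyhedra, and
their closed semialgebraic subsets have arbitrarily small regular neighborhoods.

Each non-real label $w\in S$ defines a section $s_w$ of $E\to B$, given by placing
$z$ at $w$. It induces a section of every $X_j$.

\subsubsection*{Step 2. Charts.}
Three labels of $S$ define a continuous function $u:E\to\mathbb{CP}^1$, their
cross-ratio with $z$. On each curve $C_b$ it is a coordinate on one component, and
it is constant on every subcurve attached to that component. Every component
arises in this way. Moreover, if $b'$ is close to $b$, then every partition of $S$
defined by a node of $C_{b'}$ is also defined by a node of $C_b$.

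First choose the three labels so that $u$ is a coordinate on the component of $C_b$
that carries $\rho$, with $\rho$ among them. This property persists near $b$. In
$X_0$ all other components are collapsed, so $u$ and Lemma \ref{l_fiber} show that
$X_0\to B$ is a bundle with fiber $N$.

Next fix $j$, a non-real label $w\ne\rho$, and $b\in B$. Let $T$ be the largest
cluster containing $w$ that is collapsed over $b$ in $X_j$, and let $x$ be its
node. If there is none, let $T=\{w\}$ and let $x$ be the marked point $w$. Choose
$u$ to be a coordinate on the uncollapsed component through $x$. Let $\Delta$ be a
small disc around $u(x)$. For $b'$ near $b$, the component on which $u$ is a
coordinate is still uncollapsed, and the labels with $u$-value in $\Delta$ are
those of $T$. The subcurves attached over $\Delta$ thus correspond to subsets of
$T$, and all of them are collapsed in $X_j$. Therefore $(p,u)$ is a proper
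continuous bijection from a neighborhood of $s_w(b)$ in $X_j$ onto
$U\times\Delta$, where $U$ is a neighborhood of $b$. It is a homeomorphism.

Two such charts differ by M\"obius transformations that depend smoothly on $b'$. So
near $s_w(B)$ the map $X_j\to B$ is a smooth submersion whose fibers are Riemann
surfaces. Its vertical tangent bundle along the section is a complex line bundle
on all of $B$, and the section has arbitrarily thin fiberwise tubular
neighborhoods.

\subsubsection*{Step 3. The exceptional set.}
Fix $j\ge1$. Put $T=T_j$, choose $w\in T$, and write $s=s_w$ and
$q:X_j\to X_{j-1}$. Let $\xi$ be the vertical tangent bundle of $X_j$ along $s$.
The map $q$ is a homeomorphism over the complement of $s(B_T)$.

For $b\in B_T$, let $C$ be the component of $C_{b,T}$ through the node of $T$. All
proper subsets of $T$ are collapsed in $X_j$, so $q^{-1}(s(b))$ consists of $C$
minus the node, together with the fiber of $\varphi$ over the node. Now $C$ minus
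the node is an affine line with origin $s(b)$. It is therefore canonically the line
$\xi_b$. By Lemma \ref{l_fiber}, the space $q^{-1}(s(b))$ is
\begin{itemize}
\item for type R, the real projective completion of the plane $\xi_b$;
\item for type C, the one-point compactification of $\xi_b$;
\item for type S, the one-point compactification of $\xi_b$ with a circle attached
at infinity. Keeping the labels $w,\bar w,z,\bar z$ identifies this circle with
$M_{0,2}$, independently of $b$.
\end{itemize}
These identifications are given by cross-ratios, so they are continuous in $b$.
Thus $K=q^{-1}(s(B))$ is the union of the section $s(B)\subset X_j$ and a
$\Lambda_T$-bundle over $B_T$ associated with $\xi$. The two meet in the zero
section of the bundle.

Let $P=F(B,B)$, a contractible space fibering over $B$. For a space $X$ over $B$,
write $X^P=X\times_BP$ for its homotopy fiber. Since $\xi$ is defined on all of $B$,
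its pullback to $P$ is trivial. Hence
\begin{equation}\label{e_K}
K^P=P\cup_{F_T}(F_T\times\Lambda_T)\ \simeq\ (F_T)_+\wedge\Lambda_T .
\end{equation}

\subsubsection*{Step 4. Splitting off the summand.}
Let $O$ be an open tubular neighborhood of $s(B)$ in $X_{j-1}$, and put
$Q=q^{-1}(O)$. We claim that $K\subset Q$ is a homotopy equivalence. Indeed,
$Q\smin K=O\smin s(B)$. Shrinking along rays therefore shows that the preimage of
any thinner tube is equivalent to $Q$. Since $q$ is proper, these preimages are
cofinal among the neighborhoods of $K$. So are the regular neighborhoods of $K$,
and interleaving the two families proves the claim.

Put $A=(X_{j-1}\smin s(B))^P$. We have open covers
\[
X_{j-1}^P=A\cup O^P,\qquad X_j^P=A\cup Q^P .
\]
Here $O^P\cong P\times\C$, and in both covers the intersection is
$P\times(\C\smin0)$. Choose $\gamma\in P$ starting outside $B_T$, and let
$\Delta$ be the unit disc in $\{\gamma\}\times\C$. The inclusion of $\Delta$ in
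$O^P$ and the inclusion of $\partial\Delta$ in the intersection are equivalences.
By the choice of $\gamma$, the disc $\Delta$ lifts to $Q^P$. In terms of homotopy
pushouts we obtain
\[
X_j^P\simeq A\cup_{\partial\Delta}Q^P
\simeq(A\cup_{\partial\Delta}\Delta)\cup_\Delta Q^P
\simeq X_{j-1}^P\vee Q^P .
\]
Since $Q^P\simeq K^P$, $X_0^P\simeq N$ and $X_n^P=F$, the theorem follows from
(\ref{e_K}).
\end{proof}

\begin{ex}
The space $M_{1,1}$ is a point and has no clusters, so $M_{1,2}=X_0=\RP^2$.

The space $M_{1,2}$ has two clusters of type R, whose walls are lines, and four
clusters of type C, whose strata are points. The homotopy fiber of
$M_{1,3}\to M_{1,2}$ is therefore
\[
\RP^2\vee\bigvee^2\,(S^1\times\Om S^2)_+\wedge\RP^2\vee
\bigvee^4\,(\Om\RP^2)_+\wedge S^2 .
\]

The circle $M_{0,2}$ has one wall of type R and two of type S. Each has
$F_T\simeq\Z$. So the homotopy fiber of $M_{0,3}\to M_{0,2}$ is a wedge of
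infinitely many copies of each of $\RP^2$, $S^2$ and $S^1$.
\end{ex}

\subsection{The universal cover of the fiber}

\begin{prop}\label{p_step}
Assume that every $F_T$ is good. Then $\wt F$ is a wedge of spheres. If moreover
$\ell\ge1$ and $\Om B$ is good, then $\Om E\simeq\Om B\times\Om F$ is good.
\end{prop}

\begin{proof}
The space $(F_T)_+\wedge\Lambda_T$ is the wedge of the spaces $Y_+\wedge\Lambda_T$,
where $Y$ runs over the components of $F_T$. We have
$Y_+\wedge S^d\simeq S^d\vee\Sigma^dY$. The space $Y_+\wedge\RP^2$ is doubly covered
by $Y\times S^2$ with the copies of $Y$ at the two poles collapsed to two points.
This cover is the suspension of $Y\times S^1$, so it is a simply connected wedge of
spheres. Thus $F$ is a wedge of spaces whose universal covers are wedges of spheres
or are contractible. The space $\wt F$ is a tree of copies of these covers joined
at points, and the first claim follows. For $\ell\ge1$ the map $p$ has a section
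$s_w$, which gives the product decomposition. Now apply Lemma \ref{l_good}(a).
\end{proof}

\section{Loop space of the open part}
\label{s_open}

In this section we prove that the components of $M_S^\circ$ have good loop spaces.
Since $F$ is connected, each component of $M^\circ_{S^+}$ is the space $E$ attached
to a component $B$ of $M_S^\circ$.

\subsection{The case $\fix(\sigma)\ne\emptyset$}

\begin{prop}\label{p_real}
Let $k\ge1$, and let $B$ be a component of $M_S^\circ$. Then $\Om B$ and all the
spaces $F_T$ are good. If $\ell\le1$, then $B$ is aspherical.
\end{prop}

\begin{proof}
For $\ell=0$ the space $B$ is an open cell. For $\ell=1$ it is a point if $k=1$ and
a circle if $k=2$. If $\ell=1$ and $k\ge3$, it is a bundle of punctured spheres over
a cell, by Step 2 above. This proves the last statement.

We argue by induction on $\ell$. By Proposition \ref{p_step}, it suffices to prove
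that the $F_T$ are good, assuming that loop spaces are good for at most $\ell$
pairs.

If $T$ is of type C, then $B_T$ is a retract of $B$ by Lemma \ref{l_retract}, and
Lemma \ref{l_A} applies.

If $T$ is of type R, then $B_T=Y\times Z$, where $Z=M_{T\cup\bullet}$ and $Y$ is
open in $M_{T^c\cup\bullet}$. The projection $B_T\to Z$ extends over $B$: keep the
labels $T\cup\{\rho\}$. Hence $F_T\to Z$ extends over the contractible space $P$ and
is null-homotopic. Take $S'$ and $m$ from Lemma \ref{l_slice}, and let $B'$ be the
component $B\cap M_{S'}$ of $M^\circ_{S'}$. By Lemmas \ref{l_B} and \ref{l_A},
\begin{equation}\label{e_ret}
F_T\ \text{ is a homotopy retract of }\ F(Y,B')\times\Om B .
\end{equation}
By Lemma \ref{l_slice}(b), $B'$ has a reflection in $Y$. So $F(Y,B')$ is good by
Lemma \ref{l_C}, and therefore $F_T$ is good.
\end{proof}

\subsection{The case $\fix(\sigma)=\emptyset$}
Here the root is not real, so it cannot take the place of a real node. We need
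another reason for $F_T\to Z$ to be null-homotopic. Let
$W_S=D_{\{\rho,\bar\rho\}}$. It is a copy of $M_{1,\ell-1}$, so $\Om W_S$ is good by
Proposition \ref{p_real}.

\begin{prop}\label{p_free}
Let $k=0$. Then $\Om M_S$ and all the spaces $F_T$ are good, and
$\Om W_S\to\Om M_S$ is split.
\end{prop}

\begin{proof}
For $\ell=2$, the space $M_S$ is a circle and $W_S$ is a point, so the two claims
on loop spaces hold. Assume that they hold for at most $\ell$ pairs. We show that
the spaces $F_T$ for $S$ are good, and then prove the two claims for $S^+$. Put
$B=M_S$, $W=W_S$ and $R=S\smin\{\rho,\bar\rho\}$. Then $R$ is a cluster and
$B_R=W$.

\subsubsection*{Step 1. The spaces $F_T$ are good.}
For types S and C this follows from Lemmas \ref{l_retract} and \ref{l_A}. Let $T$
be of type R, and write $B_T=Y\times Z$ with $Y=M_{T^c\cup\bullet}$ and
$Z=M_{T\cup\bullet}$. Put $S_T=T\cup\{\rho,\bar\rho\}$. The forgetful morphism
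$B\to M_{S_T}$ restricts to the projection $B_T\to Z=W_{S_T}$. So $F_T\to Z$
factors through $F(W_{S_T},M_{S_T})\to W_{S_T}$. This map is null-homotopic by the
induction hypothesis and Lemma \ref{l_null}. Hence (\ref{e_ret}) holds, with
$B'=M_{S'}$, and $F_T$ is good by Lemma \ref{l_C}.

By Proposition \ref{p_step}, $\wt F$ is a wedge of spheres and $\Om M_{S^+}$ is
good.

\subsubsection*{Step 2. Comparison of strata.}
For a cluster $T\subset R$, put $F'_T=F(B_T\cap W,W)$. We claim that $F_T'\to F_T$
is split. For $T=R$ this is clear, since $F'_R$ is contractible.

If $T$ is of type C, the retraction of Lemma \ref{l_retract} maps $W$ into $W$. By
Lemma \ref{l_A}, our map is a retract of the split map $\Om W\to\Om B$.

Let $T\subsetneq R$ be of type R, and put $W'=W\cap B'=W_{S'}$. Then
$W\cap B_T=(Y\cap W')\times Z$, and the retraction $B\to B'$ maps $W$ to $W'$. By the
relative versions of Lemmas \ref{l_B} and \ref{l_A}, our map is a retract of
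\[
F(Y\cap W',W')\times\Om W\ \longrightarrow\ F(Y,B')\times\Om B .
\]
The wall $W'$ is transverse to $Y$ and is invariant under the reflection in $Y$.
The map $\Om W'\to\Om B'$ is split by induction. By Lemma \ref{l_C}, the first
factor is a split map of good spaces. So is the second, and the claim follows.

\subsubsection*{Step 3. Comparison of fibers.}
Regard $W$ as $M_{R\cup\bullet}$, with real root $\bullet$. Its clusters are the
clusters $T\subsetneq R$ of $B$, with the same types. The wall $W^+=W_{S^+}$ is the
union of the sets $E_{b,R}$ for $b\in W$. The restriction $p:W^+\to W$ is the
morphism forgetting a pair for the label set $R\cup\bullet$. Let $F'$ be its
homotopy fiber. By Propositions \ref{p_real} and \ref{p_step}, $\wt{F'}$ is a wedge
of spheres.

We run the proof of Theorem \ref{t_fiber} for both morphisms at once. Take the base
point in $W$. List first the clusters that contain $\bar\rho$, then $R=T_{j_0}$,
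and then the proper subsets of $R$. The images of $W^+$ in the $X_j$, $j\ge j_0$,
are exactly the intermediate spaces for $W^+\to W$. The first of them is the
$\RP^2$-bundle over $W$ contained in the set $K$ of step $j_0$. Its homotopy fiber
thus maps to the summand (\ref{e_K}) of $X_{j_0}^P$ by
$(F'_R)_+\wedge\RP^2\to(F_R)_+\wedge\RP^2$.

At each later step, restrict a sufficiently thin tube $O$ and the trivialization of
$\xi$ to $W$. Choose $\gamma$ to be a path in $W$ that starts outside $B_{T_j}$.
Then the cover, the disc and the set $K^P$ for $W$ lie inside those for $B$.
Consequently $F'\to F$ is equivalent to the wedge of the maps
\[
(F'_T)_+\wedge\Lambda_T\ \longrightarrow\ (F_T)_+\wedge\Lambda_T,\qquad T\subset R,
\]
followed by the inclusion of a wedge summand.

By Step 2, $F_T'\to F_T$ is injective on components and is split on each component
$Y'\to Y$. The map $Y'_+\wedge\Lambda_T\to Y_+\wedge\Lambda_T$ is an isomorphism on
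$\pi_1$, which is $\Z/2$ or trivial. It is split on universal covers, by their
description in the proof of Proposition \ref{p_step}. Hence $\pi_1F'$ is a free
factor of $\pi_1F$. The tree of covers that forms $\wt{F'}$ maps to a subtree of the
one that forms $\wt F$, by a split map on each piece. So $\wt{F'}\to\wt F$ is split,
and by Lemma \ref{l_good}(c) it has a left homotopy inverse. Therefore
$\Om F'\to\Om F$ is split.

Finally, for $w\in R$ the section $s_w$ maps $W$ into $W^+$. It identifies
$\Om W^+\to\Om M_{S^+}$ with the product of $\Om W\to\Om B$ and
$\Om F'\to\Om F$. This product is split, and the induction is complete.
\end{proof}

\section{Homotopy groups of $M_S$}
\label{s_main}

In this section we put the dividing walls back and prove the Main Theorem.

\subsection{Cutting along the dividing walls}
Let $\mathcal D$ be a set of dividing walls of $M_S$. A {\it $\mathcal D$-piece} is
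a component of the complement of their preimages in $\wt M_S$.

\begin{prop}\label{p_cut}
(a) Every $\mathcal D$-piece is a homotopy retract of $\wt M_S$. In particular it
is simply connected.

(b) Let $D\notin\mathcal D$ be a dividing wall. If all $(\mathcal D\cup\{D\})$-pieces
have good loop spaces, then so do all $\mathcal D$-pieces. If the former are all
contractible, then so are the latter.
\end{prop}

\begin{proof}
We use induction on $|S|$, and then on $|\mathcal D|$. For $\mathcal D=\emptyset$,
part (a) is trivial. Assume (a) for $\mathcal D$. We prove (a) for
$\mathcal D\cup\{D\}$, and (b).

Let $X$ be a $\mathcal D$-piece, and let $Y$ be a component of the preimage of $D$ in
$X$. We claim that $Y$ is a homotopy retract of $\wt M_S$. By Lemma
\ref{l_retract}, $D=M_{S_1}\times M_{S_2}$ is a retract of $M_S$. So the component of
its preimage in $\wt M_S$ that contains $Y$ is $\wt M_{S_1}\times\wt M_{S_2}$, and it is
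a retract of $\wt M_S$. A wall of $\mathcal D$ that meets $D$ does so in the preimage
of a wall of one factor. That wall is dividing, because the label $\bullet$ is real.
Hence $Y$ is a product of a piece of $\wt M_{S_1}$ and a piece of $\wt M_{S_2}$. The
claim follows from the induction on $|S|$.

Since $X$ is simply connected, each such $Y$ separates it. Thus $X$ is a tree of
spaces. The edge spaces are the hypersurfaces $Y$. The vertex spaces $X_v$ are the
closures in $X$ of the $(\mathcal D\cup\{D\})$-pieces that it contains. By the claim
and the homotopy extension property, each closed side of $Y$ in $X$ retracts onto
$Y$. For a subtree $\Gamma$, let $X_\Gamma$ be the union of its vertex spaces.
Retracting each branch outside $\Gamma$ onto its boundary shows that $X_\Gamma$ is a
retract of $X$. Taking $\Gamma$ to be a vertex gives (a).

For (b), exhaust the tree by finite subtrees, adding one vertex at a time. Let
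$X_{\Gamma'}=X_\Gamma\cup_YX_v$ be one step. Let $G_1$ and $G_2$ be the homotopy
fibers of the retractions of $X_\Gamma$ and $X_v$ onto $Y$. They are simply
connected. Their loop spaces are retracts of $\Om X_\Gamma$ and $\Om X_v$, so we may
assume by induction that they are good. The combined retraction $X_{\Gamma'}\to Y$
has homotopy fiber $G_1\vee G_2$, and hence
\[
\Om X_{\Gamma'}\simeq\Om Y\times\Om(G_1\vee G_2).
\]
The first factor is a retract of $\Om X_v$. The second is good by (\ref{e_ganea}) and
Lemma \ref{l_good}(a). So $\Om X_{\Gamma'}$ is good. Each $X_\Gamma$ is a retract of
the next one, and $\Om X$ is good by Lemma \ref{l_good}(b).

If all $X_v$ are contractible, then so are their retracts $Y$, and so is $X$.
\end{proof}

\begin{thm}\label{t_good}
The loop space of $M_S$ is good for every $S$. If $\ell\le1$, then $M_S$ is
aspherical.
\end{thm}

\begin{proof}
Let $\mathcal D$ consist of all dividing walls. By Proposition \ref{p_cut}(a), the
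$\mathcal D$-pieces are the universal covers of the components of $M_S^\circ$. By
Propositions \ref{p_real} and \ref{p_free}, they have good loop spaces, and they are
contractible if $\ell\le1$. Now remove the walls from $\mathcal D$ one at a time,
using Proposition \ref{p_cut}(b).
\end{proof}

\subsection{Proof of the Main Theorem}
Let $L$ be the weak product of countably infinitely many copies of $\Om S^d$ for
each $d\ge2$. Let $V$ be a countable wedge of simply connected spheres. By the
Hilton--Milnor theorem \cite{wh}, $\Om V$ is a weak product of spaces $\Om S^d$,
indexed by the basic Lie products in the spheres of $V$. A product of length $r$ in
$2$-spheres contributes $\Om S^{r+1}$. Hence $\Om V\times L\simeq L$. If $V$ contains
infinitely many $2$-spheres, then $\Om V\simeq L$.

\begin{lem}\label{l_swindle}
If $Z$ is simply connected and $\Om Z$ is good, then $\Om Z\times L\simeq L$.
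\end{lem}

\begin{proof}
The space $V=\Sigma\Om Z$ is a wedge of spheres. The evaluation $V\to Z$ has a
section after looping, so $\Om Z$ is a direct factor of $\Om V$. Hence
$L\simeq\Om Z\times Z'$ for some $Z'$. Since $L$ is the weak product of countably
many copies of itself, the Eilenberg swindle gives
\[
L\simeq{\prod}'(\Om Z\times Z')\simeq\Om Z\times{\prod}'(\Om Z\times Z')
\simeq\Om Z\times L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Theorem \ref{t_good}, since $M_{0,2}$ is a circle. Part (b) is
in the example after Theorem \ref{t_fiber}.

In the remaining cases $\ell>\ell_0$, where $\ell_0=1$ if $k\ge2$ and $\ell_0=2$ if
$k\le1$. Take a component $B_\ell$ of $M^\circ_{k,\ell}$ and forget pairs one at a
time. This gives a tower $B_\ell\to\cdots\to B_{\ell_0+1}\to B_{\ell_0}$ of maps with
sections. Let $F$ be the homotopy fiber of the last map.

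The space $B_{\ell_0}$ meets the wall $D_{\{w,\bar w\}}$ of each pair, so $F$ has a
summand $Y_+\wedge\RP^2$. The universal cover of this summand has nonzero $H_2$.
Moreover $\pi_1F$ is infinite. For $k\ge1$ this holds because $\pi_1N$ is a second
nontrivial free factor, and for $k=0$ it is shown in the example. So the wedge of
spheres $\wt F$ contains infinitely many $2$-spheres, and $\Om\wt F\simeq L$.

By Proposition \ref{p_cut}(a), $\wt B_\ell$ is a homotopy retract of $\wt M_S$.
Together with the sections of the tower, this gives
$\Om\wt M_S\simeq\Om\wt F\times\Om Z$ for a simply connected space $Z$. The space
$\Om Z$ is a retract of $\Om\wt M_S$, so it is good by Theorem \ref{t_good}. Lemma
\ref{l_swindle} yields
\[
\Om\wt M_S\simeq L\simeq\Om(S^2\vee S^2\vee\cdots).
\]
Finally, $\pi_i(M_S)=\pi_{i-1}(L)=\bigoplus_{d=2}^i\pi_i(S^d)^{(\infty)}$ for
$i\ge2$.
\end{proof}

\begin{rem}
In case (c) we get $\pi_2\cong\pi_3\cong\Z^{(\infty)}$ and
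$\pi_4\cong(\Z\oplus\Z/2)^{(\infty)}$. For every prime $p$, the first $p$-torsion in
the higher homotopy groups occurs in $\pi_{2p}$, as it does for $S^2$.
\end{rem}

\section{Fundamental group of $M_S$}
\label{s_pi1}

The same decompositions give information on $\pi_1(M_S)$ that is hard to read off
from a presentation.

\begin{thm}
(a) Let $k\le1$. Then $\pi_1(M_{k,\ell+1})\cong G\rtimes\pi_1(M_{k,\ell})$, where
$G$ is the free product of the following groups:
\begin{itemize}
\item one $\Z/2$ for each component of the preimage in $\wt M_{k,\ell}$ of each wall
of type R;
\item one $\Z$ for each component of the preimage of each wall of type S;
\item one further $\Z/2$ if $k=1$.
\end{itemize}

(b) For all $k$ and $\ell$, every finite subgroup of $\pi_1(M_{k,\ell})$ is a
$2$-group. The group $\pi_1(M_{k,\ell})$ is torsion-free if and only if
$M_{k,\ell}$ is aspherical.
\end{thm}

\begin{proof}
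(a) Since $p$ has a section, we have a semidirect product with $G=\pi_1F$. The
components $Y$ of $F_T$ correspond to the components of the preimage of $D_T$ in the
universal cover. The group $\pi_1(Y_+\wedge\Lambda_T)$ is $\Z/2$, $\Z$ or trivial for
types R, S and C respectively. Now apply Theorem \ref{t_fiber}.

(b) Let $g$ be an element of odd order that preserves a $\mathcal D$-piece $X$. It
acts on the tree in the proof of Proposition \ref{p_cut}. Having odd order, it fixes
a vertex, so it preserves a $(\mathcal D\cup\{D\})$-piece. Starting from
$X=\wt M_S$, we conclude that $g$ lies in the fundamental group of a component of
$M_S^\circ$. By Theorem \ref{t_fiber}, that group is an iterated extension of free
products of copies of $\Z$ and $\Z/2$. Hence $g=1$.

The fundamental group of an aspherical manifold is torsion-free. Conversely, assume
that $M_S$ is not aspherical. Then one of the fibers $F$ in the tower of open parts
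has $\Z/2$ as a free factor of its fundamental group. By the sections of the tower
and Proposition \ref{p_cut}(a), the group $\pi_1F$ injects into $\pi_1(M_S)$.
\end{proof}

\begin{rem}
Part (a) is an analogue of Artin's combing of the pure braid group. For instance,
$\pi_1(M_{1,\ell})$ is an iterated semidirect product of $\ell-1$ free products of
groups of order two, and
$\pi_1(M_{1,3})\cong(\Z/2*\Z/2*\Z/2)\rtimes\Z/2$.
\end{rem}

\end{document}
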